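\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{How far the crossout correspondence extends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera, Levine and M\'esz\'aros used a game, in which two players alternately select items, to turn a permutation into a pair of labeled Dyck paths. Their bijection shows that the players' meals are independent when preferences are uniformly random. We determine exactly which turn orders, with any number of players, admit such a decomposition under optimal play: they are the orders with no subsequence $XYXZ$ or $XYZX$ on three distinct players. For every other order the meals are dependent, whichever subgame perfect equilibria are played. For two players we give the bijection explicitly for every turn order, and we solve the game and count the fibers of the correspondence when some items are left over. We also find all distributions of full support under which the two meals are independent for every turn order.
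\end{abstract}

\maketitle

\section{Introduction}

Take a word $\tau=\tau_1\cdots\tau_n$ in the letters $A,B$ and a permutation $w$ of $[n]=\{1,\ldots,n\}$. \emph{For $t=n,\ldots,1$, cross out the largest remaining entry of $w$ if $\tau_t=B$, and the rightmost remaining entry if $\tau_t=A$.} Recording the letter and the value of $t$ under each entry, we get for $\tau=ABBAAB$ a display such as
\begin{equation}\label{e.ex}
\begin{array}{cccccc} 6&2&4&1&5&3\\ B_6&B_2&B_3&A_1&A_4&A_5 \end{array}
\end{equation}
This is the \emph{crossout procedure}. For the alternating word $ABAB\cdots AB$, Billera, Levine and M\'esz\'aros \cite{BLM} showed that it splits $w$ into two labeled Dyck paths that can be chosen independently. We ask which games produce such a splitting.

The games are variants of Ethiopian dinner \cite{LS}. A plate holds $n+L$ morsels, and each of $k$ players ranks them, with rank $1$ for her favorite. The rankings are common knowledge. A word $\tau=\tau_1\cdots\tau_n$ in the players is the \emph{turn order}: at time $t$, player $\tau_t$ eats one morsel, so that $L$ morsels are \emph{leftovers}. A player's \emph{share} is the set of morsels she eats. Her \emph{meal} is the list of her ranks of those morsels, in the order she eats them. We assume only that her payoff is determined by her share, and that it strictly increases when one morsel is replaced by a better one. A play is \emph{optimal} if it arises from a subgame perfect equilibrium in pure strategies. Until \S\ref{s.greedy}, ``equilibrium'' always has this meaning.

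Begin with two players, Alice and Bob. Let $w(i)$ be Alice's rank of the morsel that Bob ranks $i$th, so that $w\in\Sym_{n+L}$. For $0\le c\le n$, let $a(c)$ and $b(c)$ count the turns of Alice and of Bob after time $c$, and put
\[ F_c=\{\text{Alice's $L+b(c)$ worst morsels}\}\cap\{\text{Bob's $L+a(c)$ worst morsels}\}. \]
As $c$ decreases, these sets grow by at most one element at a time. Since $\#F_n\le L\le\#F_0$, exactly one set $F$ of size $L$ occurs among them. In the \emph{crossout play}, $F$ is left over, the crossout procedure is applied to the other $n$ morsels, and the morsel crossed out for the letter $\tau_t$ is eaten at time $t$.

To obtain Alice's labeled path $p_A$, read the $n$ eaten morsels from her worst to her best. Write an up step for each of Bob's morsels and a down step for each of her own. The down step of a morsel $x$ has label
\[ 1+\#\{\text{morsels that Alice prefers to $x$ and eats after $x$}\}. \]
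Bob's path $p_B$ is defined symmetrically. In \eqref{e.ex} the meals are $(1,5,3)$ and $(2,3,1)$, and the paths are $UD_2UD_1UD_1$ and $UUUD_2D_2D_1$.

Let $f_A(j)$ be the number of Alice's turns that are followed by at most $j$ of Bob's turns. If the $i$th down step of a path has $j_i$ up steps before it, its \emph{height} for Alice is
\[ h_i=f_A(j_i)-i+1. \]
Let $\HH_A$ be the set of paths with $a(0)$ down steps and $b(0)$ up steps, with labels $1\le \ell_i\le h_i$ on the down steps. Define $\HH_B$ symmetrically.

\begin{theorem}\label{t.two}
Let $\tau\in\{A,B\}^n$ and $L\ge0$.
\begin{itemize}
\item[(a)] The crossout play is optimal, and all optimal plays give the same shares.
\item[(b)] The map $w\mapsto(p_A,p_B)$ takes $\Sym_{n+L}$ onto $\HH_A\times\HH_B$. The number of preimages of $(p_A,p_B)$ is
\[ L!\binom{L+a(c)}{L}\binom{L+b(c)}{L}, \]
where $c\ge0$ is least such that $p_A$ begins with at least $b(c)$ up steps and $p_B$ begins with at least $a(c)$ up steps. In particular, the map is a bijection when $L=0$.
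\end{itemize}
\end{theorem}

For $\tau=(AB)^m$ we have $f_A(j)=j$ and $f_B(j)=\min(j+1,m)$. Taking $L=0$, and giving Bob's path an initial up step and a final down step, we recover \cite[Theorem~1]{BLM}. For $\tau=ABA$ and $L=1$, the six pairs of paths have $6,6,4,4,2,2$ preimages in $\Sym_4$.

Now allow any number $k$ of players, each with at least one turn, and let $L=0$. A \emph{profile} is a $k$-tuple of rankings up to renaming the morsels, so profiles can be identified with $\Sym_n^{k-1}$. With three players, different equilibria can give different shares. An \emph{optimal rule} chooses an optimal play for each profile. A player's \emph{record} is the list of her ranks of all $n$ morsels, in the order they are eaten. The $k$ records together determine the profile. In the two-player crossout play, a player's record, meal and labeled path carry the same information. Our main result says exactly when the bijection of \cite{BLM} has an analogue.

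\begin{theorem}\label{t.main}
For any number of players, any turn order $\tau$ and any payoffs as above, the following are equivalent.
\begin{itemize}
\item[(i)] $\tau$ has no subsequence $XYXZ$ or $XYZX$ with $X,Y,Z$ distinct.
\item[(ii)] For some optimal rule, the map from profiles to $k$-tuples of records is a bijection from $\Sym_n^{k-1}$ onto a Cartesian product of $k$ sets.
\item[(iii)] For some optimal rule, possibly randomized, the $k$ meals are independent when the profile is uniformly random.
\end{itemize}
\end{theorem}

For example, if $k\ge3$ players move in cyclic order and $n>k$, then no choice of equilibria makes the meals independent. The two theorems are proved in \S\ref{s.two} and \S\ref{s.main}. In \S\ref{s.random} we determine which distributions can replace the uniform one, and in \S\ref{s.greedy} we show that Theorem~\ref{t.main} needs subgame perfection.

\subsection*{Related work}
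The crossout strategy is due to Kohler and Chandrasekaran \cite{KC}. The case $L=0$ of Theorem~\ref{t.two}(a) is known for all turn orders; see \cite{LSS,KNWX}. We have not found the case $L>0$ in the literature. Our proof of it follows the plan of Levine and Stange \cite{LS}, and Lemma~\ref{l.mark} extends their Crossout Board Lemma.

On the enumerative side, Hopkins and Jones \cite{HJ} showed that Catalan numbers count the possible shares in the alternating game. The labeled paths and the independence phenomenon come from \cite{BLM}, and Coopman and Hamaker \cite{CH} related that bijection to fixed-point-free involutions. These results concern two alternating players and no leftovers.

Games with three or more players are much less tractable. Brams and Straffin \cite{BS} found several paradoxes in them. Computing an equilibrium is PSPACE-hard when the number of players is unbounded \cite{KNWX}, and three players can already have exponentially many equilibrium allocations \cite{GHT}. Our proof of Theorem~\ref{t.main} solves these games only for a few special profiles.

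\section{Proof of Theorem~\ref{t.two}}\label{s.two}

The counting rests on a version of the classical inversion table.

\begin{lemma}\label{l.code}
For each $m\in[n]$ fix a player $\pi_m$ and one of the words ``best'' and ``worst.'' Given a profile on $n$ morsels, remove morsels $y_n,\ldots,y_1$ in turn, where $y_m$ is the best or worst remaining morsel for $\pi_m$, as prescribed. Let $e_X(m)$ be player $X$'s rank of $y_m$ among $y_1,\ldots,y_m$. Then the numbers $e_X(m)$ with $X\ne\pi_m$ give a bijection from profiles to $\prod_{m=1}^n[m]^{k-1}$. Moreover, the sequence $e_X$ and $X$'s ranking of $y_1,\ldots,y_n$ determine each other.
\end{lemma}

\begin{proof}
Build the rankings by inserting $y_1,\ldots,y_n$ one at a time. The place of $y_m$ is forced for $\pi_m$, and is any one of $m$ places for each other player.
\end{proof}

Write $x_t$ for the morsel eaten at time $t$ in the crossout play. Suppose that $F=F_c$. Deleting $F$ from the two sets that define $F_c$ leaves disjoint sets of sizes $b(c)$ and $a(c)$. They lie at the bottoms of the two rankings, so the first $n-c$ crossouts remove exactly these sets. Hence
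\begin{equation}\label{e.bottom}
\{\text{Alice's $L+b(c)$ worst morsels}\}=F\cup\{x_t \mid t>c,\ \tau_t=B\},
\end{equation}
and symmetrically for Bob. In particular, \emph{each player prefers every morsel of her share to every leftover}.

\begin{proof}[Proof of Theorem~\ref{t.two}(b)]
First let $L=0$, and apply Lemma~\ref{l.code} with $y_t=x_t$. The two players' rankings of $x_1,\ldots,x_n$ can be chosen independently. The only condition on Alice's ranking is that each of Bob's morsels is worse than all morsels eaten before it.

Fix Alice's path without its labels. The condition forces Bob's morsels to be eaten in order from her best to her worst. Thus the morsel of her $i$th down step is better than exactly the last $j_i$ of Bob's morsels. The rest of the condition says that it is eaten at one of her last $f_A(j_i)$ turns. These sets of turns increase with $i$. If we assign turns to the down steps from left to right, the $i$th one therefore has $h_i$ choices. Giving it the $\ell$th latest free turn leaves $\ell-1$ later turns to better morsels, and so produces the label $\ell$. Hence Alice's admissible rankings correspond bijectively to $\HH_A$, and likewise Bob's to $\HH_B$.

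For general $L$, fix the rankings on $n$ morsels that correspond to $(p_A,p_B)$. We count the ways to insert a set $G$ of $L$ new morsels so that $F=G$. Call $c$ \emph{good} if, among the $n$ old morsels, Alice's $b(c)$ worst are disjoint from Bob's $a(c)$ worst. As in \eqref{e.bottom}, this happens exactly when Bob eats all of the former and Alice eats all of the latter. So $c$ is good if and only if $p_A$ and $p_B$ begin with at least $b(c)$ and $a(c)$ up steps, respectively.

Now $F_c=G$ if and only if $c$ is good and $G$ lies among both Alice's $L+b(c)$ worst morsels and Bob's $L+a(c)$ worst. The requirement on $G$ is weakest for the least good $c$. For that $c$ there are $\binom{L+b(c)}{L}\binom{L+a(c)}{L}$ ways to choose the places of $G$ in the two rankings, and $L!$ ways to match these places.
\end{proof}

For part (a) we describe the shares by a marking process. Alice marks $L$ times, then Bob marks $L$ times, and then for $t=n,\ldots,1$ the opponent of $\tau_t$ marks once. In the \emph{first phase}, which lasts while fewer than $L$ morsels bear both marks, a player marks her worst morsel that she has not yet marked. In the \emph{second phase} she marks her worst morsel that nobody has marked. The first phase ends with $F$ doubly marked. By \eqref{e.bottom}, the second phase then completes the crossout procedure. Thus each player's share is the set of morsels she never marks.

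\begin{lemma}\label{l.mark}
Let $x$ be a morsel of the plate $R$. Run the marking process on $R$ with turn order $\tau_1\cdots\tau_n$, and on $R\setminus\{x\}$ with turn order $\tau_2\cdots\tau_n$. At each step of the second run, the player marks a morsel at least as good for her as the one she marks at that step of the first run.
\end{lemma}

\begin{proof}
The runs have the same $L$ and the same sequence of markers, except that the first has one more step at the end. Consider the first failure. A player $X$ marks $y$ in the first run and a worse morsel $y'$ in the second. Just before this step, let $P$ be the set of morsels of $R$ that $X$ likes no more than some morsel she has marked in the first run. Let $Q$ be the corresponding set for her opponent. Define $P',Q'\subseteq R$ in the same way from the second run. Then $P\subseteq P'$ and $Q\subseteq Q'$. Every morsel of $P\cup Q$ bears a mark in the first run, and every morsel of $(P'\cup Q')\setminus\{x\}$ bears a mark in the second.

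We have $y'\notin P'$, so $y'\notin P$. Let $y_0$ be $X$'s worst morsel outside $P$. In the first run $X$ passes over $y_0$ and $y'$, although she has marked neither. So that run is in its second phase, and $y_0,y'\in Q$. Then $y'\in Q'$ is already marked in the second run, which must therefore be in its first phase. Hence $P'\setminus\{x\}$ and $Q'\setminus\{x\}$ are exactly the sets marked by the two players in that run, and they have fewer than $L$ common elements.

On the other hand, $P\cap Q$ contains the $L$ doubly marked morsels of the first run. It follows that $P\cap Q=P'\cap Q'$, that this set consists of those $L$ morsels, and that it contains $x$. Consequently every morsel of $P$ bears $X$'s mark in the first run. She has made equally many marks in the two runs, so $\#P'=\#P+1$ and $y_0\in P'$. But now $y_0\in P'\cap Q'\subseteq P$, a contradiction.
\end{proof}

For sets $S,S'$ of equal size, say that $S$ \emph{dominates} $S'$ for a player if some bijection $S'\to S$ makes no morsel worse. Equivalently, for every $j$, the set $S$ contains at least as many of her $j$ best morsels as $S'$ does. She then strictly prefers $S$ unless $S=S'$. Taking complements reverses dominance.

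\begin{proof}[Proof of Theorem~\ref{t.two}(a)]
Induct on $n$, the case $n=0$ being trivial. Say Alice moves first, and let $S$ be her crossout share. If she eats $x$, then every equilibrium continuation gives the crossout shares of $R\setminus\{x\}$. Her total share is the complement in $R$ of the set she marks in the second run of Lemma~\ref{l.mark}, so it is dominated by $S$.

For $x=x_1$, we claim that the smaller dinner also has leftovers $F$. If $F=F_c$ with $c\ge1$, then by \eqref{e.bottom} the morsel $x_1$ is in neither of the two sets that define $F_c$, and the same two sets occur in the smaller dinner. If $F=F_0$, then $x_1$ is in Bob's set only. Deleting it gives sets of sizes $L+b(1)$ and $L+a(1)$ that still meet in $F$. This proves the claim, so the crossout play of the smaller dinner is $x_2,\ldots,x_n$.

Thus the crossout play is optimal, and every equilibrium gives Alice the share $S$. Whatever her first move, Bob prefers the morsels of his share to the leftovers. So his share consists of his $b(0)$ best morsels outside $S$.
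\end{proof}

\begin{corollary}\label{c.two}
The following hold in any optimal play of a two-player dinner, with or without leftovers.
\begin{itemize}
\item[(1)] A player whose last turn is at time $e$ eats only from her $e$ best morsels.
\item[(2)] The first player to move eats her favorite morsel at some time.
\item[(3)] Alice's share dominates, for her, every set $Z$ of $a(0)$ morsels that is disjoint from Bob's $b(0)$ best.
\end{itemize}
\end{corollary}

\begin{proof}
It suffices to consider the crossout play. For (1), the player prefers each of her morsels to every leftover and to every morsel eaten after time $e$. For (2), her favorite is not a leftover. Nor is it crossed out for one of her opponent's turns, since at least two morsels remain whenever that is done.

For (3), suppose that $Z$ contains $j\ge1$ of Bob's morsels. Then at least $j$ of Bob's $b(0)$ best morsels are missing from his share. He prefers each such morsel $y$ to each of his morsels $z\in Z$, so $y$ is not a leftover and Alice eats it. It cannot be crossed out while $z$ remains. So $z$ is crossed out first, and Alice prefers $y$ to $z$. We may therefore replace Bob's morsels in $Z$ by distinct better morsels of Alice's from outside $Z$. Any leftovers in $Z$ can then be replaced by her remaining morsels.
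\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

A \emph{block} is a maximal run of consecutive turns by one player. Cut $\tau$ at every place where no player moves both before and after the cut, and call the pieces \emph{courses}. The players of a course are indifferent to what happens after it. Thus, from any position within a course, an equilibrium restricts to an equilibrium of the rest of that course, regarded as a dinner with leftovers. Conversely, equilibria of the courses, chosen for every starting position, combine to an equilibrium of the whole game.

Condition (i) is equivalent to the following.
\begin{itemize}
\item[(i$'$)] The last course has at most two players, and every other course has one.
\end{itemize}
Indeed, under (i$'$) a player with two blocks belongs to the last course, so she cannot begin a forbidden subsequence. Conversely, assume (i). If every player has one block, (i$'$) is clear. Otherwise let $X$ be the first to move among the players with several blocks, and let $Y$ move between two of them. By (i), no third player moves after $X$'s first turn. All earlier players have one block, which gives (i$'$).

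If (i$'$) holds, let the players before the last course always eat their favorite remaining morsel, and use the crossout play in the last course. This rule is optimal by Theorem~\ref{t.two}(a). Apply Lemma~\ref{l.code}, removing the morsels of the early courses in the order they are eaten and those of the last course in the reverse order. This proves (ii). Clearly (ii) implies (iii). It remains to show that (iii) fails whenever (i$'$) fails.

\begin{lemma}\label{l.left}
Suppose that every course has at most two players, and that some course other than the last has two. Then the meals of these two players are dependent under every optimal rule.
\end{lemma}

\begin{proof}
Call the players Alice and Bob. Let their course have length $m$ and be followed by $L\ge1$ turns, and use the notation of Theorem~\ref{t.two} for it. Generate the profile from independent uniform rankings. By Theorem~\ref{t.two}(a), the plate at the start of the course is determined by the rankings of the earlier players. So Alice's and Bob's rankings of that plate are independent and uniform.

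Let $I$ and $J$ be the numbers of initial up steps of the two crossout paths. Let $c_A(i)$ be the least $c$ with $b(c)\le i$, and $c_B(j)$ the least $c$ with $a(c)\le j$. By Theorem~\ref{t.two}(b), the probability that $(I,J)=(i,j)$ is proportional to
\[ N_A(i)N_B(j)\,\varphi\bigl(\max(c_A(i),c_B(j))\bigr),\qquad \varphi(c)=\binom{L+a(c)}L\binom{L+b(c)}L, \]
where $N_A(i)$ and $N_B(j)$ count labeled paths by their initial up steps. The function $\varphi$ is positive and strictly decreasing.

Opposite rankings give $c_A(I)=c_B(J)=0$. Equal rankings give values $c_A(I)=c>0$ and $c_B(J)=c'>0$, because in a course each player moves before the other's last turn. Since
\[ \varphi(0)\,\varphi(\max(c,c'))>\varphi(c)\,\varphi(c'), \]
the variables $I$ and $J$ are dependent.

The worst morsel of Alice's share has rank $m-I$ on the plate of the course, and Bob's has rank $m-J$. The matrix $M$ of joint probabilities of these two ranks thus has rank at least two. The places that the plate occupies in the two full rankings are uniform subsets, independent of each other and of $(I,J)$. Let $K_{r'r}$ be the probability that the $r$th smallest element of such a subset is $r'$. The largest entries of the two meals then have joint distribution $KMK^{T}$. Since $K_{r'r}=0$ for $r'<r$ and $K_{rr}>0$, the columns of $K$ are linearly independent. So $KMK^T$ also has rank at least two.
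\end{proof}

When a course has three or more players, we will exhibit meals that must each occur but cannot occur together. They come from two families of profiles. In analyzing these we describe a division of ordered morsels by the word that lists their eaters, from best morsel to worst. Moving a letter $X$ to the right, or another letter to the left, leaves $X$ with a dominated share. In \emph{greedy play}, each player always eats her favorite remaining morsel.

\begin{lemma}\label{l.greedy}
Suppose that all players rank the same $h$ morsels at the top, in the same order, and that each player ranks the other morsels either in one fixed order or in its reverse. Then from every position, every equilibrium gives the same shares as greedy play. Moreover, in an optimal play, a block that ends by time $h$ eats the morsels whose ranks are its times.
\end{lemma}

\begin{proof}
The hypothesis is inherited by every smaller plate, with a possibly smaller $h$, so we may induct on $n$. Let $H$ be the set of common top morsels and let $X=\tau_1$. Call the players with the same ranking as $X$, including $X$, her \emph{allies}. In $X$'s order, the word of greedy play consists of $\tau_1\cdots\tau_h$, then the later turns of allies in order, then the later turns of the other players in reverse order.

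Suppose that $X$ eats a morsel $y$ and that greedy play follows. If $y\in H$, or $\tau_{h+1}$ is an ally, the new word is obtained by moving the first letter to the right. Either no share changes or $X$ is strictly worse off. In the remaining case $h\ge1$, and the new word is obtained by moving the last letter, which is $\tau_{h+1}$, to the left and then moving the first letter to the right. Here $X$ is strictly worse off, since she gets one fewer morsel of $H$. This proves the first assertion.

For the second, consider the blocks in order. By the first assertion, the morsels in question belong to the share of the block's player. If she left some of them on the plate at the end of the block, the best of those would belong to the share of the next player.
\end{proof}

In the second family, Alice leaves a good morsel as bait, so that Bob does not reach her favorite.

\begin{lemma}\label{l.bait}
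Let $s<u<t$, where $u$ is Bob's last turn, $t$ is Alice's last turn, and $s$ is Alice's last turn before $u$. Suppose that a third player moves between $u$ and $t$. Let the morsels be $1,\ldots,n-1$ and $z$, and let everyone prefer $i$ to $i+1$. Let Alice rank $z$ first, let Bob rank it between $u-1$ and $u$, and let all others rank it last.

Then in every optimal play, Alice eats a morsel $j\ge u$ during her block ending at time $s$. The other players together eat as many of the morsels $1,\ldots,u-1$ as they have turns in $[1,u]$.
\end{lemma}

\begin{proof}
Once $z$ is eaten, all players agree and Lemma~\ref{l.greedy} applies. Consider a position at time $v\le t$ with $z$ on the plate, and let $d_v<\cdots<d_{n-1}$ be the other remaining morsels. Call the position \emph{open} if only morsels from $[u-1]$ have been eaten. In that case $v\le u$, and $d_j=j$ for $j\ge u$. There are three types of position, and we define a \emph{standard play} from each.
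\begin{itemize}
\item[(I)] \emph{Not open.} At time $i$ the morsel eaten is $d_i$ if $i<t$, is $z$ if $i=t$, and is $d_{i-1}$ if $i>t$.
\item[(II)] \emph{Open, with $v>s$.} As in (I), with $u$ in place of $t$.
\item[(III)] \emph{Open, with $v\le s$.} As in (I), except that $d_u$ is eaten at time $s$, and $d_{i-1}$ at each time $i$ with $s<i\le u$.
\end{itemize}
After its first move, a standard play continues as the standard play from the new position, or greedily if $z$ is gone. In a position of type (I) with $v\le u$ we have $d_u<u$. So in types (I) and (III), Bob prefers his standard morsel at time $u$ to $z$.

We show by backward induction on $v$ that every equilibrium gives the standard shares. Let $X=\tau_v$ have remaining turns $v=v_1<\cdots<v_r$. We check that each move, followed by the shares given by induction, either gives everyone the standard shares or is strictly worse for $X$. In all the plays compared below, the players other than $X$ eat their numbered morsels in increasing order. So if $X$'s share and the eater of $z$ are standard, then all shares are.

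If $X$'s standard move is $z$, then it is her last turn and $z$ is her favorite remaining morsel, so every other move is strictly worse. Otherwise there are four cases. We use repeatedly that for $i<r$, her standard morsel at time $v_i$ is at least as good as $d_{v_{i+1}-1}$.

\smallskip
\emph{Case 1: $X$ eats $z$.} She receives $d_{v_2-1},\ldots,d_{v_r-1},z$. Her standard morsel at time $v_r$ is $z$ or one she prefers to $z$, so this share is dominated by the standard one. It is strictly worse unless $X$ is the standard eater of $z$. In type (III) it is strictly worse for Alice too, because equality would require all the turns $u+1,\ldots,t$ to be hers.

\smallskip
\emph{Case 2: $X$ eats some $d_j$ and the type does not change.} The eater of $z$ is standard. The word for $d_v,\ldots,d_{n-1}$ is the standard word with its first letter moved to the right, so $X$'s share is dominated by the standard one.

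\smallskip
\emph{Case 3: the position is open, $v=s$, and Alice eats $d_j$ with $j<u$.} The new position has type (II), and Alice receives $d_j,d_{v_2-1},\ldots,d_{v_r-1}$. This is strictly worse than in Case~1.

\smallskip
\emph{Case 4: the position is open and $X$ eats $d_j$ with $j\ge u$.} The new position has type (I). Increasing $j$ moves a letter $X$ to the right, so it suffices to bound her share when $j=u$. Let $v_\ell$ be her last turn up to time $u$. By then she has received
\[ d_{v_2-1},\ \ldots,\ d_{v_\ell-1},\ d_u. \]
After time $u$ she receives what (III) prescribes, which for $X\ne$ Alice is no better than what (II) prescribes. Her standard morsel at time $v_\ell$ is $d_u$ if she is Alice, and is better than $d_u$ otherwise. So her share is dominated by the standard one. Equality requires that she is Alice and that $v_{i+1}=v_i+1$ for all $i<\ell$, which means that $v$ lies in her block ending at $s$.

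\smallskip
This completes the induction. The initial position has type (III), so every optimal play has the shares of (III), and the last assertion of the lemma follows. In particular Alice gets $z$, so the position at time $s+1$ is not open. The first move to leave the open positions is therefore made from type (III). Case~1 excludes eating $z$, and Case~4 gives the first assertion.
\end{proof}

Together with Lemma~\ref{l.left}, the next lemma completes the proof of Theorem~\ref{t.main}.

\begin{lemma}\label{l.three}
If some course has at least three players, then the meals are dependent under every optimal rule.
\end{lemma}

\begin{proof}
Choose $s$ maximal such that the first course of the word $\tau_s\cdots\tau_n$ has at least three players, and call $\tau_s$ Alice. The courses $G_1,G_2,\ldots$ of $\tau_{s+1}\cdots\tau_n$ then have at most two players each. Alice belongs to some $G_p$, and $G_1\cdots G_p$ has at least three players, so $p\ge2$. Call the players of $G_1,\ldots,G_{p-1}$ \emph{early}. If $G_p$ has a second player, call her Carol. Let $g$ be Carol's first turn in $G_p$, and $r$ the number of her turns in $G_p$.

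Let Bob be the early player whose last turn $u$ comes first, and let $t$ be Alice's last turn. A third player moves between $u$ and $t$: another early player if there is one, and Carol otherwise. So Lemma~\ref{l.bait} applies.

Fix an optimal rule. Each of the following events concerns a single meal and has positive probability.
\begin{itemize}
\item[(A)] In her block ending at $s$, Alice eats a morsel $x$ such that the number of better morsels missing from her share exceeds the number of other players' turns before $s$.
\item[(B$_X$)] The early player $X$, whose last turn is at time $e_X$, eats her morsel of rank $e_X$ during her last block.
\item[(C)] The morsels Carol eats from time $g$ on have ranks $g,\ldots,g+r-1$.
\end{itemize}
Indeed, (A) holds for the profile of Lemma~\ref{l.bait}. By Lemma~\ref{l.greedy}, each (B$_X$) holds when all rankings agree. By the same lemma, (C) holds when $h=g-1$ and Carol alone reverses the order of the other morsels.

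If the meals were independent, all these events would hold in one optimal play $x_1,\ldots,x_n$ of one profile. We show that Alice has a profitable deviation from any equilibrium giving such a play.

In her last block a player takes her best remaining morsels. So by (B$_X$), the $e_X$ best morsels of $X$ are gone by time $e_X$, and
\begin{equation}\label{e.early}
\{\text{$X$'s $e_X$ best morsels}\}=\{x_1,\ldots,x_{e_X}\}.
\end{equation}
By Corollary~\ref{c.two}(2), Carol eventually eats her favorite among the morsels present at time $g$. So (C) gives
\begin{equation}\label{e.carol}
\{\text{Carol's $g+r-1$ best morsels}\}=\{x_i \mid i<g \text{ or } \tau_i=\text{Carol}\}.
\end{equation}

By (A), Alice prefers to $x$ some morsel $y$ that another player eats after time $s$. Let her eat $y$ in place of $x$. At her other turns before time $g$, or at all her other turns if there is no Carol, let her eat the same morsels as before. We must check that these remain available. By Corollary~\ref{c.two}(1), applied to her course, an early player $X$ eats after time $s$ only morsels of rank at most $e_X$, whatever plate that course starts with. By \eqref{e.early}, none of these is a morsel that Alice originally ate in $G_p$. So the deviation is feasible, and if there is no Carol it is profitable.

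If Carol exists, let Alice return to her equilibrium strategy at time $g$. The set $Z$ of morsels she originally ate after time $g$ is still on the plate. Carol's $r$ best morsels on the plate have rank at most $g+r-1$, so by \eqref{e.carol} they avoid $Z$. By Corollary~\ref{c.two}(3), Alice's share from then on dominates $Z$. Since she has also replaced $x$ by $y$, she is strictly better off, a contradiction.
\end{proof}

Lemma~\ref{l.left} uses only the sets of ranks that the players eat, whereas Lemma~\ref{l.three} also uses the order of eating. We do not know whether Theorem~\ref{t.main} remains true when that order is forgotten in (iii).

\section{Nonuniform preferences}\label{s.random}

Return to two players and $L=0$. The meals can be independent even when the rankings are strongly correlated. For $w\in\Sym_n$, let
\[ \rho_i(w)=\#\{j\le i \mid w(j)\le w(i)\} \]
be the number of morsels that both players like at least as much as morsel $i$.

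\begin{theorem}\label{t.measure}
Let $\mu$ be a probability distribution on $\Sym_n$ with $\mu(w)>0$ for all $w$. The labeled paths $p_A$ and $p_B$ are independent under $\mu$ for every $\tau\in\{A,B\}^n$ if and only if there are $\theta_1,\ldots,\theta_n>0$ such that
\[ \mu(w)=\prod_{i=1}^n\theta_{\rho_i(w)}\qquad\text{for all } w\in\Sym_n. \]
\end{theorem}

Taking $\theta_j$ proportional to $q^{-j}$ gives the Mallows distribution, in which $w$ has weight $q^{\mathrm{inv}(w)}$. Taking $\theta_2=\cdots=\theta_n$ gives, up to symmetry, the record-biased permutations of \cite{ABNP}. The whole family is a finite analogue of the $p$-shifted permutations studied in \cite{PT}.

\begin{proof}
A morsel that both players prefer to $x_t$ cannot be crossed out before $x_t$. Also, the opponent of $\tau_t$ prefers all of $x_1,\ldots,x_{t-1}$ to $x_t$. Hence the value of $\rho$ at $x_t$ is the number $e_{\tau_t}(t)$ of Lemma~\ref{l.code}. Under a measure of the stated form these $n$ numbers are independent. Alice's path encodes those with $\tau_t=A$ and Bob's encodes the others, so the paths are independent.

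For the converse, induct on $n$, the case $n=1$ being trivial. Let $w'$ and $w''$ in $\Sym_{n-1}$ be obtained by deleting Alice's worst morsel and Bob's worst morsel, respectively. Put $\beta=w^{-1}(n)$ and $\alpha=w(n)$. Independence for $\tau=A^{n-1}B$ says that $\beta$ and $w'$ are independent. Independence for $\tau=B^{n-1}A$ says that $\alpha$ and $w''$ are independent.

If $\tau$ ends in $B$, the two paths of $w'$ for $\tau_1\cdots\tau_{n-1}$ are functions of the respective paths of $w$. So the law of $w'$ satisfies the hypothesis, and by induction its logarithm has the form $\Phi=\sum_i\lambda(\rho_i)$. Put $\lambda(n)=0$ and define $\Phi$ on $\Sym_n$ by the same formula. Then
\[ \Phi(w)=\lambda(\beta)+\Phi(w')=\lambda(\alpha)+\Phi(w''). \]
The two independence statements therefore give functions $\psi_1,\psi_2,\psi_3$ with
\[ \log\mu(w)-\Phi(w)=\psi_1(\beta)=\psi_2(\alpha)+\psi_3(w''). \]
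Every $w''$ occurs with $\alpha=\beta=n$, so $\psi_3$ is constant. Every pair $(\alpha,\beta)\in[n-1]^2$ occurs, so $\psi_1$ is constant on $[n-1]$. Thus $\log\mu-\Phi$ is a constant plus a multiple of the indicator of $\beta=n$. This indicator equals $\#\{i\mid\rho_i(w)=n\}$. We absorb it by changing $\lambda(n)$, and absorb the constant by shifting all values of $\lambda$ equally. Now take $\theta_j=\exp\lambda(j)$.
\end{proof}

\section{Games with greedy players}\label{s.greedy}

The obstruction in Theorem~\ref{t.main} disappears if the players may make threats that they would not wish to carry out.

\begin{theorem}
For every turn order with $L=0$ and any number of players, greedy play is the outcome of a Nash equilibrium, and it maps the profiles bijectively onto a Cartesian product of sets of records.
\end{theorem}

\begin{proof}
The bijection is Lemma~\ref{l.code} with $\pi_m=\tau_{n+1-m}$ and ``best'' at every step. For the equilibrium, let everyone play greedily until some player $X$ deviates. From then on, let all the others eat $X$'s favorite remaining morsel. Suppose that $X$ first deviates at time $v$, and consider her $j$ best morsels on the plate at that time. The other players eat one of them at each of their turns in $[v,v+j-1]$. So $X$ gets at most as many of them as she has turns in that interval. Greedy play gives her at least that many. As this holds for every $j$, her greedy share dominates her share after the deviation.
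\end{proof}

\end{document}
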